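\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1in]{geometry}

\newcommand{\Gam}{\Gamma}
\newcommand{\gym}{\gamma_{ab}}
\newcommand{\zb}{\bar{z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Rea}{\mathrm{Re}\,}

\begin{document}

\title{Type III Kundt solutions of Einstein-Yang-Mills theory:\\ classification and metrics with no abelian source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify locally the solutions of the four-dimensional Einstein-Yang-Mills equations with a Kundt metric of Petrov type III, N or O. The compact gauge group and the cosmological constant are arbitrary, and no ansatz is made for the gauge field. Two classes have a null field and are integrated completely. A third class has a non-null field and is governed by a non-linear system on the wave surfaces. It contains $SU(2)$ solutions, some in closed form, whose metric cannot be produced by any finite number of Maxwell fields. Closed-form Kundt solutions with the same property, of type II, are given for every negative cosmological constant.
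\end{abstract}

\section{Introduction}

Every Einstein-Maxwell solution can be embedded in Einstein-Yang-Mills (EYM) theory~\cite{Yasskin}, so the interest of an EYM solution lies in how far it departs from the abelian case. A modest requirement is that the components of the field strength do not commute. A stronger one is that the self-interaction of the gauge field leaves a mark on the geometry. The familiar examples of the latter are the static solitons and hairy black holes, which are not known in closed form~\cite{Volkov}.

\medskip\noindent
Exact radiative solutions go back to Coleman's non-abelian plane waves~\cite{Coleman}, which G\"uven coupled to $pp$ waves~\cite{Guven}. Fuster and van Holten placed them in Kundt spacetimes of Petrov type III with cosmological constant $\Lambda=0$~\cite{FvH,Fuster}. Other work covers type N waves with $\Lambda\neq0$ and in higher dimensions~\cite{CGGP,GD,GT,GST}, as well as gauge fields with vanishing invariants and solutions immune to higher-order corrections~\cite{Kuchynka}. In all of these waves the gauge field is null and the commutators drop out of the field equations. They meet the modest requirement but not the stronger one.

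\medskip\noindent
In this paper we drop the assumptions that the field is null and that $\Lambda=0$. We show that the Kundt solutions of type III, N or O fall into three classes. The first is the first family of~\cite{FvH,Fuster}. The second was integrated there for $\Lambda=0$ and linear profiles, and we give its general solution. The third has a non-null field, and its field equations contain commutators. We prove that it includes metrics which no abelian theory admits. To our knowledge these are the first Kundt solutions shown to have this property.

\section{Null Yang-Mills waves in \texorpdfstring{$pp$}{pp} wave and Kundt spacetimes}

We begin with conventions and with the known solutions. The gauge group $G$ is compact, and $\ip{X}{Y}=\gym X^aY^b$ is a positive definite invariant metric on its Lie algebra, which absorbs the coupling constants. We write $|X|^2=\ip{X}{\bar X}$. With $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+[A_\mu,A_\nu]$ and $D=\nabla+[A,\cdot\,]$, the EYM equations are:
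\begin{equation}
R_{\mu\nu}-\Lambda g_{\mu\nu}=\tau_{\mu\nu}\equiv 2\ip{F_{\mu\rho}}{F_\nu{}^\rho}-\tfrac12 g_{\mu\nu}\ip{F_{\rho\sigma}}{F^{\rho\sigma}},\qquad D_\mu F^{\mu\nu}=0 \label{eym}
\end{equation}
A Kundt spacetime has a geodesic null congruence $k$ without expansion, shear or twist. In adapted coordinates $k=\partial_r$ and~\cite{Stephani}:
\begin{equation}
ds^2=-2du\,(dr+W_i\,dx^i+\mathcal{H}\,du)+h_{ij}\,dx^idx^j,\qquad h_{ij,r}=0,\qquad i,j=1,2 \label{kundt}
\end{equation}
The symbols $\nabla_i$, $\Delta$, $\epsilon_{ij}$ and $K$ denote the connection, Laplacian, area form and Gaussian curvature of the wave surface metric $h$. Isothermal coordinates are called $x,y$, and $z=(x+iy)/\sqrt2$. All fields are smooth and all statements are local.

\medskip\noindent
The gauge field of~\cite{Coleman,Guven,FvH,Fuster} is:
\begin{equation}
A=\left(\chi^a(u,z)+\bar\chi^a(u,\zb)\right)T_a\,du \label{null}
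\end{equation}
Here $\chi^a$ is holomorphic in $z$. The metrics of~\cite{FvH,Fuster} have $h=2\,dz\,d\zb$ and either $W_z=W(u,\zb)$ or $W_z=W^0(u,z)-2r/(z+\zb)$. In the second case the last Einstein equation was solved for $W^0$ and $\chi^a$ linear in $z$.

\medskip\noindent
We say that a metric \emph{has an abelian source} if it solves (\ref{eym}) with finitely many Maxwell fields, that is, with $G=U(1)\times\dots\times U(1)$. For the field (\ref{null}) we have $[A_\mu,A_\nu]=0$ and $F^{u\nu}=0$, so no commutator survives in (\ref{eym}). The components of $A$ in an orthonormal basis are then $\dim G$ Maxwell fields with the same total stress tensor, as noted for plane waves in~\cite{GST}. Every metric produced by (\ref{null}) therefore has an abelian source, even if the $\chi^aT_a$ do not commute.

\section{General Yang-Mills fields in Kundt spacetimes}

We will establish the following classification.

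\medskip\noindent
\emph{Let a solution of (\ref{eym}) have a Kundt metric of Petrov type III, N or O. Near every point of an open dense set it is, up to coordinate and gauge transformations, one of the following:}
\begin{enumerate}
\item \emph{$W_{i,r}=0$ and $\Lambda=0$. The gauge field is (\ref{null}) and the metric is (\ref{met}) with (\ref{sol1}).}
\item \emph{$W_{i,r}\neq0$ and $\Lambda$ is arbitrary. The gauge field is (\ref{null}) and the metric is (\ref{met}) with (\ref{Pq}), (\ref{sol2}) and (\ref{Y}).}
\item \emph{$W_{i,r}=0$ and $\Lambda=0$. The gauge field is non-null, and the data on each wave surface obey (\ref{core}). The remaining functions obey linear equations.}
\end{enumerate}
\emph{Conversely, all data in the first two classes give solutions of these Petrov types, and so does every analytic family of solutions of (\ref{core}), with arbitrary analytic dependence on $u$.}

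\medskip\noindent
We first restrict the form of the metric. The Raychaudhuri equation for $k$ gives $R_{rr}=0$. Since $\tau_{rr}=2h^{ij}\ip{F_{ri}}{F_{rj}}$ and $\gym$ is positive, we get $F_{ri}=0$. It follows that $\tau_{ri}=0$, hence $R_{ri}=0$.

Let $X,Y$ be tangent to a hypersurface of constant $u$. From (\ref{kundt}), $\nabla_Xk=\omega(X)k$ with $\omega=\frac12W_{i,r}dx^i$, so $R(X,Y)k=d\omega(X,Y)k$. The Ricci part of the curvature does not contribute to this expression, because $g(k,X)$ and $\mathrm{Ric}(k,X)$ vanish. The Weyl tensor thus obeys:
\begin{equation}
C(X,Y)k=d\omega(X,Y)\,k
\end{equation}
The components transverse to $k$ say that $\Psi_0=\Psi_1=0$, so $k$ is a multiple principal null direction. The component along $k$ then gives $d\omega(k,\cdot)=0$ and $d\omega(\partial_1,\partial_2)\propto\mathrm{Im}\,\Psi_2$.

Types III and N have only one multiple principal null direction, so our assumption on the Petrov type means $\Psi_2=0$. Then $\omega$ is closed, and $W_{i,r}=-2\partial_i\ln q$ for a function $q(u,x^i)>0$. We put $r=q^2v$ and complete the square:
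\begin{equation}
ds^2=-2N\,du\,(dv+H\,du)+h_{ij}(dx^i-w^idu)(dx^j-w^jdu),\qquad N=q^2 \label{met}
\end{equation}
Only $H$ depends on $v$. This form is preserved by $u$-dependent changes of the $x^i$, by $u$-dependent rescalings of $v$, and by the substitution:
\begin{equation}
v\to v+\xi(u,x^i),\qquad w_i\to w_i+N\partial_i\xi \label{shift}
\end{equation}

\medskip\noindent
Next we derive the field equations for an arbitrary metric (\ref{met}), of any Petrov type. A dot stands for $\partial_u+\mathcal{L}_w$, and:
\begin{equation}
S_{ij}=\tfrac12\dot h_{ij},\qquad \theta=h^{ij}S_{ij}
\end{equation}
It is enough to compute in coordinates $x^i$ which are constant along $\partial_u+w^i\partial_i$, a device used for Walker metrics in~\cite{GL}. In these coordinates $w=0$, $g^{uv}=-1/N$, $g^{vv}=2H/N$ and $\sqrt{-g}=N\sqrt h$. Apart from those of $h$, the non-zero connection coefficients are:
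\begin{gather*}
\Gam^u_{uu}=\frac{2\dot q}{q}-H_{,v},\qquad \Gam^u_{ui}=\Gam^v_{vi}=\frac{q_{,i}}{q},\qquad \Gam^v_{uv}=H_{,v},\qquad \Gam^v_{ui}=H_{,i},\qquad \Gam^v_{ij}=\frac{S_{ij}}{N},\\
\Gam^v_{uu}=\dot H+2H\Big(H_{,v}-\frac{\dot q}{q}\Big),\qquad \Gam^i_{uu}=\nabla^i(NH),\qquad \Gam^i_{uv}=\tfrac12\nabla^iN,\qquad \Gam^i_{uj}=S^i{}_j
\end{gather*}
With the null vector $\ell=\partial_u-H\partial_v$ they give $R_{vv}=R_{vi}=0$ and:
\begin{align}
R_{ij}&=Kh_{ij}-\frac2q\nabla_i\nabla_jq,\qquad\quad R_{uv}=H_{,vv}+\tfrac12\Delta N \nonumber\\
R_{ui}&=\partial_i\Big(H_{,v}-\frac{\dot q}{q}-\theta\Big)+\theta\,\frac{q_{,i}}{q}+\nabla^jS_{ij} \label{ricci}\\
R_{\mu\nu}\ell^\mu\ell^\nu&=\nabla^i(N\nabla_iH)-\dot\theta-S_{ij}S^{ij}-\theta\Big(H_{,v}-\frac{2\dot q}{q}\Big) \nonumber
\end{align}

\medskip\noindent
As above, $R_{vv}=0$ forces $F_{vi}=0$. In the gauge $A_v=0$ the $A_i$ are therefore independent of $v$. Define $E=F_{vu}=\partial_vA_u$ and $B=\frac12N\epsilon^{ij}F_{ij}$. Then $F^{uv}=E/N^2$, $F^{ui}=0$ and $F^{iv}=h^{ij}F_{uj}/N$. The $u$ component of the Yang-Mills equation is $\partial_vE=0$, so that:
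\begin{equation}
A=(vE+a)\,du+A_i\,(dx^i-w^idu) \label{gauge}
\end{equation}
with $a$ independent of $v$. When $w=0$ we have $F_{ui}=C_i-vD_iE$, where $C_i\equiv\dot A_i-D_ia$. The transverse components of the Yang-Mills equation, together with the definition of $B$, read:
\begin{equation}
F_{ij}=\frac{B}{N}\,\epsilon_{ij},\qquad D_iE=\epsilon_{ij}D^jB \label{ym1}
\end{equation}
The second relation is $D_{\zb}(E+iB)=0$. It implies $D^iD_iE=[B,B]/N=0$, which removes the $v$-dependent term from the $v$ component. What is left of that component is:
\begin{equation}
D^iC_i+(E/N)^{\textstyle\cdot}+\big([a,E]+\theta E\big)/N=0 \label{ym2}
\end{equation}
In terms of $\rho=(|E|^2+|B|^2)/N^2$, the stress tensor is:
\begin{gather*}
\tau_{ij}=\rho h_{ij},\qquad \tau_{uv}=N\rho,\qquad \tau_{\mu\nu}\ell^\mu\ell^\nu=2h^{ij}\ip{F_{ui}}{F_{uj}},\\
\tau_{ui}=\frac2N\left(\epsilon_i{}^j\ip{B}{F_{uj}}-\ip{E}{F_{ui}}\right)
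\end{gather*}
The $ij$ and $uv$ Einstein equations become:
\begin{gather}
\frac2q\nabla_i\nabla_jq=(K-\Lambda-\rho)\,h_{ij} \label{e1}\\
H=\tfrac12\kappa v^2+H_1v+H_0,\qquad \kappa=N(\rho-\Lambda)-\tfrac12\Delta N \label{e2}
\end{gather}
Here $H_1$ and $H_0$ do not depend on $v$. At fixed $u$, Eqs.~(\ref{ym1}) and (\ref{e1}) and the expression for $\kappa$ coincide with the equations for a degenerate EYM horizon with closed rotation one-form. Li and Lucietti studied the horizon equations on compact cross-sections~\cite{LL}.

\medskip\noindent
The other Einstein equations need only be imposed at $v=0$. To see this, suppose that (\ref{ym1})--(\ref{e2}) hold and let $\mathcal E_{\mu\nu}=R_{\mu\nu}-\Lambda g_{\mu\nu}-\tau_{\mu\nu}$. Only $\mathcal E_{ui}$ and $\mathcal E_{uu}$ can be non-zero. Hence $\mathcal E$ is trace-free, and it is divergence-free by the Bianchi identity and the Yang-Mills equation. The $i$ component of the divergence gives $\partial_v\mathcal E_{ui}=0$. Once $\mathcal E_{ui}=0$, the $u$ component gives $\partial_v\mathcal E_{uu}=0$. We are left with:
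\begin{gather}
\partial_i\Big(H_1-\frac{\dot q}{q}-\theta\Big)+\theta\,\frac{q_{,i}}{q}+\nabla^jS_{ij}=\frac2N\left(\epsilon_{ij}\ip{B}{C^j}-\ip{E}{C_i}\right) \label{e3}\\
\nabla^i(N\nabla_iH_0)=\dot\theta+S_{ij}S^{ij}+\theta\Big(H_1-\frac{2\dot q}{q}\Big)+2\ip{C_i}{C^i} \label{e4}
\end{gather}
For any metric (\ref{met}), the EYM system is equivalent to (\ref{gauge})--(\ref{e4}). These equations are covariant, so they also hold when $w\neq0$. In that case we use the curl $c=\epsilon^{ij}\nabla_iw_j$ and the identity:
\begin{equation}
\nabla^j\nabla_{(i}w_{j)}-\nabla_i\nabla^jw_j=-\tfrac12\epsilon_{ij}\nabla^jc+Kw_i \label{curl}
\end{equation}

\medskip\noindent
We also need two components of the Weyl tensor. The second fundamental form of a wave surface points along the null vector $\partial_v$, so the sectional curvature of its tangent plane is $K$. The Ricci part of this sectional curvature is $\Lambda/3+\rho$. Similarly, the Ricci part of $R^v{}_{viu}$ is $\frac12R_{ui}$. Therefore $\Psi_2$ and $\Psi_3$ are non-zero multiples of, respectively:
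\begin{equation}
K-\frac{\Lambda}{3}-\rho\qquad\mbox{and}\qquad Z_z,\quad\mbox{where}\quad Z_i=\partial_i\Big(H_{,v}-\frac{\dot q}{q}\Big)+\frac{S_{ij}\nabla^jq}{q}-\tfrac12R_{ui} \label{weyl}
\end{equation}
Here $R_{ui}$ stands for the expression in (\ref{ricci}).

\medskip\noindent
We now impose $\Psi_2=0$ and write $\lambda=\Lambda/3$. Together with (\ref{e1}) this gives:
\begin{equation}
K=\lambda+\rho,\qquad \nabla_i\nabla_jq=-\lambda q\,h_{ij} \label{obata}
\end{equation}
Inserting the second relation in $\nabla^j\nabla_i\nabla_jq-\nabla_i\Delta q=Kq_{,i}$ yields $\lambda q_{,i}=Kq_{,i}$, that is:
\begin{equation}
\rho\,q_{,i}=0
\end{equation}
Where $q_{,i}\neq0$ we must have $E=B=0$. Where $q_{,i}$ vanishes on an open set, (\ref{obata}) gives $\Lambda=0$, and a rescaling of $v$ sets $q=1$. In this case $\rho$ may or may not vanish. This accounts for the three classes.

If $E=B=0$, the connection $A_i$ is flat and can be gauged away. Eq.~(\ref{ym2}) reduces to $\Delta a=0$, so the gauge field is (\ref{null}). Since $K=\lambda$ is constant, we may also choose the $x^i$ so that $h$ is independent of $u$. Then $S_{ij}=\nabla_{(i}w_{j)}$, and by (\ref{curl}) Eq.~(\ref{e3}) becomes:
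\begin{equation}
\partial_i\Big(H_1-\frac{\dot q}{q}\Big)+\theta\,\frac{q_{,i}}{q}-\tfrac12\epsilon_{ij}\nabla^jc+\lambda w_i=0 \label{e3null}
\end{equation}

\subsection{Null solutions with \texorpdfstring{$\bm{W_{i,r}=0}$}{W,r = 0}}

Here $q=1$, $\lambda=\kappa=0$ and $h=2\,dz\,d\zb$. Eq.~(\ref{e3null}) says that $H_1+ic/2$ is holomorphic, and we write it as $V_{,z}$ with $V(u,z)$ holomorphic. The vector field $V\partial_z+\bar V\partial_{\zb}$ has curl $2\,\mathrm{Im}\,V_{,z}=c$. It differs from $w$ by a gradient, which (\ref{shift}) removes without changing $H_1$. Then $\theta=2H_1$ and $S_{ij}=\frac12\theta h_{ij}$, and (\ref{e4}) reads:
\[
H_{0,z\zb}=\Rea(V_{,u}+VV_{,z})_{,z}+|V_{,z}|^2+2|\chi_{,z}|^2
\]
The general solution is:
\begin{equation}
w^z=V,\qquad H=v\,\Rea V_{,z}+\Rea\big\{\zb\,(V_{,u}+VV_{,z})+f\big\}+|V|^2+2|\chi|^2 \label{sol1}
\end{equation}
Here $f(u,z)$ is holomorphic in $z$. This is the first family of~\cite{FvH,Fuster}, with $W=\bar V$. By (\ref{weyl}) it is of type III where $V_{,zz}\neq0$.

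\subsection{Null solutions with \texorpdfstring{$\bm{W_{i,r}\neq0}$}{W,r nonzero}}

The general solution of (\ref{obata}) with $\rho=0$ is~\cite{ORR,GDP}:
\begin{equation}
h=\frac{2\,dz\,d\zb}{P^2},\qquad P=1+\tfrac12\lambda z\zb,\qquad q=\frac{\alpha\,(1-\frac12\lambda z\zb)+\bar\beta z+\beta\zb}{P} \label{Pq}
\end{equation}
Here $\alpha(u)$ is real and $\beta(u)$ is complex. Eq.~(\ref{e2}) gives $\kappa=-\lambda q^2-|\nabla q|^2=-\lambda\alpha^2-2|\beta|^2$.

We bring $w$ to the normal form found for pure radiation by Griffiths, Docherty and Podolsk\'y~\cite{GDP}. We include the argument because we keep the $u$-dependence of $\alpha$ and $\beta$. Under (\ref{shift}) the curl changes by $\epsilon^{ij}N_{,i}\xi_{,j}$. As $q_{,i}\neq0$, an integration along the level curves of $q$ sets $c=0$, so that $w_i=U_{,i}$. Eq.~(\ref{e3null}) then shows that $\theta\,dq$ is closed on each wave surface, so $\theta=\theta(u,q)$.

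A further substitution with $\xi=\xi(u,q)$ preserves $c=0$. It changes $\theta$ by:
\[
(q^2\xi_{,q})_{,q}\,|\nabla q|^2-2\lambda q^3\xi_{,q}
\]
Since $|\nabla q|^2=-\kappa-\lambda q^2$ is a non-zero function of $u$ and $q$, we reach $\theta=\Delta U=0$ by solving a linear ordinary differential equation. Now (\ref{e3null}) says that $H_1-\dot q/q+\lambda U$ depends on $u$ only. The rescaling $v\to e^{\mu(u)}v$ adds $\dot\mu/2$ to this function, so we can make it vanish. Writing $H_0=Y/q$ we have:
\begin{equation}
\begin{gathered}
w_i=U_{,i},\qquad \Delta U=0,\\
H=-\Big(|\beta|^2+\tfrac12\lambda\alpha^2\Big)v^2+\Big(\frac{q_{,u}+\nabla U\cdot\nabla q}{q}-\lambda U\Big)v+\frac Yq
\end{gathered}\label{sol2}
\end{equation}

The function $W^0=U_{,z}$ is holomorphic. The terms of (\ref{e4}) are:
\[
\nabla^i(N\nabla_iH_0)=q(\Delta+2\lambda)Y,\qquad S_{ij}S^{ij}=2\big|(P^2W^0)_{,z}\big|^2,\qquad \ip{C_i}{C^i}=2P^2|\chi_{,z}|^2
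\]
The last field equation is therefore:
\begin{equation}
Y_{,z\zb}+\frac{\lambda}{P^2}\,Y=J(z,\zb)\equiv\frac{|PW^0_{,z}+\lambda\zb W^0|^2+2|\chi_{,z}|^2}{q} \label{Yeq}
\end{equation}
The source extends holomorphically to independent arguments $z,\zb$, so Riemann's method applies in its complex form~\cite{Vekua}. The general solution is:
\begin{equation}
Y=\Rea\Big(f_{,z}-\frac{\lambda\zb f}{P}\Big)+\int_{z_0}^{z}\!ds\int_{\zb_0}^{\zb}\!dt\,\left[1-\frac{\lambda\,(z-s)(\zb-t)}{P(z,\zb)\,P(s,t)}\right]J(s,t) \label{Y}
\end{equation}
The first term, with $f(u,z)$ holomorphic, is the general real solution of the homogeneous equation~\cite{ORR}. To check the second term, write the bracket as:
\[
\frac{(1-\frac12\lambda z\zb)(1-\frac12\lambda st)+\lambda(zt+s\zb)}{P(z,\zb)\,P(s,t)}
\]
As a function of $z,\zb$ it has the form of $q$ in (\ref{Pq}), so it solves the homogeneous equation. It also equals $1$ when $s=z$ or $t=\zb$. The left-hand side of (\ref{Yeq}), applied to the integral, thus leaves only the corner term $J(z,\zb)$. The integral is real, since conjugation exchanges the two integrations.

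\medskip\noindent
The functions $\alpha$, $\beta$, $U$, $\chi^a$ and $f$ are otherwise arbitrary. Eq.~(\ref{weyl}) gives $Z_i=q^{-1}\partial_i(\nabla U\cdot\nabla q)$, so the type reduces to N or O exactly when $\nabla U\cdot\nabla q$ depends on $u$ only. For $\lambda=0$, $q=z+\zb$ and linear $W^0$, $\chi^a$, the source is proportional to $1/(z+\zb)$. The integral then gives the logarithmic solution of~\cite{FvH,Fuster}, whose function $H^0$ equals $qY-|W^0|^2$.

\subsection{Non-null solutions}

Now $q=1$ and $\Lambda=0$. Eqs.~(\ref{ym1}) and (\ref{e1}) form a closed system on each wave surface:
\begin{equation}
F_{ij}=B\,\epsilon_{ij},\qquad D_{\zb}(E+iB)=0,\qquad K=|E|^2+|B|^2 \label{core}
\end{equation}
In addition $\kappa=K$. By (\ref{weyl}), the last equation in (\ref{core}) already ensures $\Psi_2=0$.

With $h=e^{2\sigma}(dx^2+dy^2)$ and in the gauge $A_x=0$, the system reads:
\[
A_{y,x}=e^{2\sigma}B,\qquad E_{,x}=D_yB,\qquad B_{,x}=-D_yE,\qquad \sigma_{,xx}=-\sigma_{,yy}-e^{2\sigma}(|E|^2+|B|^2)
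\]
By the Cauchy-Kovalevskaya theorem, $A_y$, $E$, $B$, $\sigma$ and $\sigma_{,x}$ can be prescribed at $x=x_0$ as arbitrary analytic functions of $(u,y)$. In particular $E$ and $B$ need not commute.

\medskip\noindent
Each such family extends to a solution in four dimensions. Take $w^i=\epsilon^{ij}\eta_{,j}$ and put $\tilde a=a-w^iA_i$. Then $\theta=2\sigma_{,u}$ and $C_i=A_{i,u}+w^jF_{ji}-D_i\tilde a$. Using (\ref{curl}) and (\ref{core}), the definition of $c$ and Eqs.~(\ref{e3}) and (\ref{ym2}) become:
\begin{align}
\Delta\eta&=-c \nonumber\\
\partial_iH_1-\tfrac12\epsilon_{ij}\nabla^jc&=\sigma_{,ui}-Kw_i+2\epsilon_{ij}\ip{B}{C^j}-2\ip{E}{C_i} \label{linear}\\
D^iD_i\tilde a-[\tilde a,E]&=D^iA_{i,u}+E_{,u}+2\sigma_{,u}E+2w^iD_iE-cB \nonumber
\end{align}
This system is linear in $(\eta,H_1,c,\tilde a)$. It can be solved for $\eta_{,xx}$, $H_{1,x}$, $c_{,x}$ and $\tilde a_{,xx}$, and is then again of Cauchy-Kovalevskaya form. It therefore has solutions, without any condition on the $u$-dependence of the family. Finally, (\ref{e4}) is a Poisson equation for $H_0$. This completes the proof of the classification.

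\medskip\noindent
From (\ref{core}) we have $D^iD_iE=0$, $D^iD_iB=[E,B]$ and $|DB|^2=|DE|^2$. Since $\ip{B}{[E,B]}=0$, it follows that:
\begin{equation}
\Delta K=4\,|DE|^2 \label{subh}
\end{equation}
The coefficient of $v$ in $Z_i$ is $\frac12K_{,i}$. A reduction to type N or O thus requires $K_{,i}=0$. By (\ref{subh}) this means $D_iE=0$, whose integrability condition is $[B,E]=0$. Solutions with $[E,B]\neq0$ are therefore of type III on a dense set. For a single Maxwell field, (\ref{core}) reduces to Liouville's equation. Einstein-Maxwell fields of Kundt's class are reviewed in Chapter~31 of~\cite{Stephani}.

\section{Kundt spacetimes with no abelian source}

We now take $G=SU(2)$, with $[T_a,T_b]=\epsilon_{abc}T_c$ and $\gym=\gamma\,\delta_{ab}$. For every $\gamma>0$ we give three families of solutions and prove that their metrics have no abelian source.

The proofs have a common starting point. Eqs.~(\ref{gauge})--(\ref{e4}) apply to every source of a given metric (\ref{met}), and the metric determines $\Lambda$ and $\rho$. For an abelian source, (\ref{ym1}) makes the components $\Phi^a=E^a+iB^a$ holomorphic, so that:
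\begin{equation}
N^2\rho=\sum_a|\Phi^a(u,z)|^2 \label{squares}
\end{equation}
We also use an elementary fact.

\medskip\noindent
$(\ast)$ \emph{If a function of $x$ alone is a finite sum $\sum_jf_j(z)\,g_j(\zb)$ with $f_j$, $g_j$ holomorphic, then it extends to an entire function of $x$.}

\medskip\noindent
Indeed, treat $z$ and $\zb$ as independent, differentiate repeatedly with respect to $\zb$, and fix $\zb$. All derivatives of the function then lie in the finite-dimensional span of the $f_j$. It thus satisfies a linear differential equation with constant coefficients, whose solutions are entire.

\subsection{Solutions with \texorpdfstring{$\bm{\Lambda=0}$ and $\bm{[E,B]=0}$}{Lambda = 0 and [E,B] = 0}}

The simplest solution of (\ref{core}) is a monopole of strength $n\neq0$ on a round sphere:
\[
h=\frac{\gamma n^2}{\cosh^2x}(dx^2+dy^2),\qquad A_i\,dx^i=n\tanh x\;T_3\,dy,\qquad E=0,\qquad B=\frac{T_3}{\gamma n}
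\]
It has $K=|B|^2=1/(\gamma n^2)$ and describes the Bertotti-Robinson universe. Einstein-Maxwell waves on this background are known~\cite{PO}. We add instead a wave which is charged under the monopole.

Take $w=0$, so that $C_i=-D_ia$ and (\ref{ym2}) is $D^iD_ia=0$. The component $a^3$ is harmonic, while $\zeta=a^1+ia^2$ obeys:
\[
\zeta_{,xx}+(\partial_y+in\tanh x)^2\zeta=0
\]
Guided by the highest weight monopole harmonics~\cite{WY}, we try $\zeta\propto e^{nx+imy}\cosh^mx$. With $t=\tanh x$ the equation becomes $(n+mt)^2+m(1-t^2)=(m+nt)^2$, which holds when $m(m-1)=n^2$. We choose the negative root:
\begin{equation}
m=\tfrac12\Big(1-\sqrt{1+4n^2}\Big)
\end{equation}
We also take $a^3=g(u)x$. Eq.~(\ref{e3}) reads $\partial_iH_1=-(2/n)\epsilon_{ij}\nabla^ja^3$ and gives $H_1=2gy/n$. Since $D^iD_ia=0$, Eq.~(\ref{e4}) is solved by $H_0=|a|^2$. The complete solution is:
\begin{equation}
\begin{aligned}
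ds^2&=\frac{\gamma n^2}{\cosh^2x}(dx^2+dy^2)-2\,du\,dv-2H\,du^2\\
H&=\frac{v^2}{2\gamma n^2}+\frac{2g\,y\,v}{n}+\gamma\left(g^2x^2+p^2e^{2nx}\cosh^{2m}x\right)\\
A&=n\tanh x\;T_3\,dy+\Big[g\,x\,T_3+p\,e^{nx}\cosh^mx\,\big(\cos my\;T_1+\sin my\;T_2\big)\Big]du
\end{aligned}\label{exA}
\end{equation}
Here $g(u)$ and $p(u)$ are arbitrary real functions. As $Z_i=\frac12\partial_iH_1$, the metric is of type III wherever $g\neq0$.

\medskip\noindent
\emph{Where $p\neq0$, the metric (\ref{exA}) has no abelian source.} Suppose that it has one. By (\ref{subh}), the fields $E^a$ and $B^a$ of that source are constant on each wave surface. So are $\nabla^iC^a_i=-E^a_{,u}$ and $\epsilon^{ij}\nabla_iC^a_j=B^a_{,u}$. At fixed $u$, the derivative $\partial_{\zb}C^a_z$ is then a constant multiple of $1/\cosh^2x$. Hence $C^a_z=f^a(z)+b^a\tanh x$, with $f^a$ holomorphic and $b^a$ constant. Eq.~(\ref{e4}) gives:
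\[
\cosh^2x\;H_{0,z\zb}=2\sum_a\big|f^a(z)\cosh x+b^a\sinh x\big|^2
\]
By $(\ast)$, the left-hand side must be entire in $x$. But for (\ref{exA}) it equals:
\[
\gamma g^2\cosh^2x+\gamma p^2e^{2nx}\cosh^{2m}x\,\big[2(n\cosh x+m\sinh x)^2+m\big]
\]
At $x=i\pi/2$ the bracket takes the value $m-2m^2\neq0$, while $\cosh^{2m}x$ is unbounded there because $m<0$. This is a contradiction.

\subsection{Solutions with \texorpdfstring{$\bm{\Lambda=0}$ and $\bm{[E,B]\neq0}$}{Lambda = 0 and [E,B] nonzero}}

To obtain non-commuting $E$ and $B$ we use the ansatz:
\begin{equation}
\begin{gathered}
h=e^{2\sigma}(dx^2+dy^2),\qquad E=\varphi\,T_1,\qquad B=\varphi\,T_2,\qquad \varphi=e^{\psi},\\
A_i\,dx^i=b\,T_1\,dx+(b\,T_2-\psi'\,T_3)\,dy
\end{gathered}\label{ansatz}
\end{equation}
The functions $\sigma$, $\psi$, $b$ and $N$ depend on $x$ only. One finds:
\begin{gather*}
D_xE=D_yB=\varphi'\,T_1,\qquad D_xB=-D_yE=\varphi'\,T_2+b\varphi\,T_3,\\
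F_{xy}=(b'+b\psi')\,T_2+(b^2-\psi'')\,T_3
\end{gather*}
Eq.~(\ref{ym1}) therefore reduces to:
\begin{equation}
\psi''=b^2,\qquad (b\varphi)'=\frac{e^{2\sigma}}{N}\,\varphi^2 \label{ode}
\end{equation}
For $N=1$ and $\Lambda=0$, Eq.~(\ref{e1}) adds:
\begin{equation}
\sigma''=-2\gamma\,\varphi^2e^{2\sigma} \label{ode2}
\end{equation}
The other field equations hold with $w=0$, $a=0$ and $H=\gamma\varphi^2v^2$. Consider the solution of (\ref{ode}), (\ref{ode2}) with $\varphi=\varphi_0>0$ and $b=\psi'=\sigma=\sigma'=0$ at $x=0$. It is analytic, with $b$ odd and $\psi$, $\sigma$ even. From (\ref{ode}) we get $b=\varphi_0x+O(x^3)$, and then:
\begin{equation}
K=2\gamma\varphi^2=K_0\left(1+\tfrac16\varphi_0^2x^4+O(x^6)\right),\qquad K_0=2\gamma\varphi_0^2 \label{Kser}
\end{equation}
Since $Z_x=\frac12vK'$, the metric is of type III for $v\neq0$ and small $x\neq0$.

\medskip\noindent
\emph{This metric has no abelian source near $x=0$.} If (\ref{squares}) held, the matrix $(\partial_z^j\partial_{\zb}^lK)_{j,l=0,1,2}$ would be the Gram matrix of $\Phi$, $\Phi_{,z}$ and $\Phi_{,zz}$, and its determinant would be non-negative. Here $\partial_z$ and $\partial_{\zb}$ both act as $2^{-1/2}d/dx$, and (\ref{Kser}) gives:
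\[
\det\big(\partial_z^j\partial_{\zb}^lK\big)=\tfrac18K_0\left(K''K''''-K'''^{\,2}\right)+O(x^4)=-K_0^3\varphi_0^4\,x^2+O(x^4)
\]
This is negative for small $x\neq0$.

The conclusion does not depend on the symmetry of (\ref{ansatz}). At a point of the line $x=x_0$, the determinant is a continuous function of finitely many derivatives of the Cauchy data for (\ref{core}). It is therefore negative for a non-empty open set of data. Every type III solution built from such data by means of (\ref{linear}) has no abelian source.

\subsection{Solutions with \texorpdfstring{$\bm{\Lambda<0}$}{Lambda < 0}}

If we allow $\Psi_2\neq0$, the ansatz (\ref{ansatz}) has an elementary solution. For $x>0$, Eq.~(\ref{ode}) is satisfied by:
\[
N=e^{2\sigma}=\frac{L^2}{x^2},\qquad \varphi=\frac{3\sqrt2}{x^2},\qquad b=-\frac{\sqrt2}{x}
\]
Here $K=-1/L^2$, $\nabla_i\nabla_jq=q\,h_{ij}/L^2$ and $\rho=36\gamma/L^4$. Eqs.~(\ref{e1}) and (\ref{e2}) become:
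\begin{equation}
\Lambda=-\frac{3}{L^2}-\frac{36\gamma}{L^4},\qquad \kappa=\frac{72\gamma}{L^2x^2}
\end{equation}
The first relation determines a unique $L>0$ for each $\Lambda<0$.

We add a wave with $w=0$ and $a=p(u)\,x^3\,T_1$. Its derivatives are $D_xa=3px^2T_1$ and $D_ya=px^2(2T_2+\sqrt2\,T_3)$. Applying $\partial_x+[A_x,\cdot\,]$ to the first gives $6pxT_1$, and applying $\partial_y+[A_y,\cdot\,]$ to the second gives $-6pxT_1$. As $[a,E]=0$, Eq.~(\ref{ym2}) holds. Eqs.~(\ref{e3}) and (\ref{e4}) read:
\[
H_{1,x}=\frac{6\sqrt2\,\gamma\,p\,x^2}{L^2},\qquad H_{1,y}=0,\qquad (NH_{0,x})_{,x}+NH_{0,yy}=30\gamma\,p^2x^4
\]
The complete solution is:
\begin{equation}
\begin{aligned}
ds^2&=\frac{L^2}{x^2}\left(dx^2+dy^2-2\,du\,dv-2H\,du^2\right)\\
H&=\frac{\gamma}{L^2}\left(\frac{36v^2}{x^2}+2\sqrt2\,p\,x^3v+\frac34\,p^2x^8\right)+H_S\\
A&=\left(\frac{3\sqrt2\,v}{x^2}+p\,x^3\right)T_1\,du-\frac{\sqrt2}{x}\left(T_1\,dx+T_2\,dy\right)+\frac2x\,T_3\,dy
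\end{aligned}\label{exC}
\end{equation}
Here $p(u)$ is arbitrary, and $H_S(u,x,y)$ is any solution of the Siklos equation $H_{S,xx}+H_{S,yy}=2H_{S,x}/x$. By (\ref{weyl}), $\Psi_2\propto-24\gamma/L^4$, so the type is II or its special case D. The limit $\gamma\to0$ gives the Siklos waves in anti-de Sitter space~\cite{Siklos}.

\medskip\noindent
\emph{The metric (\ref{exC}) has no abelian source.} Indeed $N^2\rho=36\gamma/x^4$ is not entire, so $(\ast)$ excludes (\ref{squares}).

\section{Conclusions}

We have classified locally the EYM solutions with a Kundt metric of type III, N or O, for any compact gauge group and any $\Lambda$. A non-zero $\Lambda$ or a non-zero $W_{i,r}$ forces the gauge field to be null. The null solutions are given in full by (\ref{sol1}) and by (\ref{sol2}) with (\ref{Y}), and all their metrics have abelian sources. The non-null solutions are governed by the system (\ref{core}), which we have not integrated in closed form in general. They include the elementary type III waves (\ref{exA}), and solutions arising from an open set of Cauchy data, for which the metric alone shows that the gauge field is non-abelian. The global structure of these spacetimes remains to be studied.

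\end{document}
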